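# A short proof that every Blanchfield form is the covering of a Seifert form

Claude

*Autonomous unpublished manuscript*

**Abstract.** Ranicki proved that, over any ring with involution $A$, every nonsingular Blanchfield form over $A[z,z^{-1}]$ is the covering of a nonsingular Seifert form over $A$. We give a short, self-contained and constructive proof. The Seifert form is an explicit $2\times2$ block matrix modulo its radical, and it is nonsingular because $s^n$ and $(1-s)^n$ generate the unit ideal of $\mathbb Z[s]$. We recover Ranicki's bound on the size of the Seifert form. We also show that the last isomorphism in his statement is false as printed, and we prove a corrected version.

## 1. The theorem

### Definitions

We use the conventions of [R2]. Let $A$ be a ring with involution, not necessarily commutative. Let $\eta\in A$ be a central unit with $\bar\eta=\eta^{-1}$, and put $\varepsilon=-\eta$. Let $\Lambda=A[z,z^{-1}]$, with $\bar z=z^{-1}$. For a finitely generated (f.g.) projective $A$-module $P$, write $P^*=\operatorname{Hom}_A(P,A)$ and $P_z=\Lambda\otimes_AP$, and identify $P^{**}=P$.

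A *Blanchfield module* is a $\Lambda$-module $B$ on which $1-z$ is bijective and which has a resolution
$$0\to (P_1)_z\xrightarrow{\ d\ }(P_0)_z\to B\to0,\qquad d=\sum_{i=0}^k d_iz^i, \tag{1}$$
with $P_0,P_1$ f.g. projective over $A$. Its dual is $B^\wedge=\operatorname{Ext}^1_\Lambda(B,\Lambda)=\operatorname{coker}d^*$. If $\alpha:\operatorname{coker}d\to\operatorname{coker}d'$ is induced by $\alpha_0$, where $\alpha_0d=d'\alpha_1$, then $\alpha^\wedge$ is induced by $\alpha_1^*$. The equation $d^{**}=d$ identifies $B^{\wedge\wedge}$ with $B$. A *nonsingular $\eta$-symmetric Blanchfield form* is an isomorphism $\phi:B\to B^\wedge$ with $\phi=\eta\phi^\wedge$.

Let $s$ be a central indeterminate, and put
$$\bar s=1-s,\qquad t=s\bar s=\bar t .$$
A *Seifert module* is an $A[s]$-module $P$ that is f.g. projective over $A$. Morphisms are $A[s]$-linear maps. If $s$ acts on $P$ by $e$, we let $s$ act on $P^*$ by $1-e^*$. Thus the dual of multiplication by $p\in\mathbb Z[s]$ is multiplication by $\bar p$.

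An *$\varepsilon$-symmetric Seifert form* is a morphism $\lambda:P\to P^*$ with $\lambda=\varepsilon\lambda^*$. It is *nonsingular* if $\lambda$ is bijective. A nonsingular Seifert form is the same thing as an $A$-linear map $\theta:P\to P^*$ with $\theta+\varepsilon\theta^*$ bijective. The correspondence is $\theta=\lambda e$ and $\lambda=\theta+\varepsilon\theta^*$.

The *covering* of a Seifert module is
$$B(P)=\operatorname{coker}\big(d_P=1-e+ze:P_z\to P_z\big).$$
This is functorial in $P$. Since $d_{P^*}=z\,d_P^*$, we have $B(P^*)=B(P)^\wedge$; this identification is called $\zeta$ in [R2]. For any morphism $f:P\to P^*$ put
$$\phi_f=(1-z^{-1})B(f):B(P)\to B(P)^\wedge .$$
The *covering* of a Seifert form $(P,\lambda)$ is $(B(P),\phi_\lambda)$.

**Theorem.** *Let $(B,\phi)$ be a nonsingular $\eta$-symmetric Blanchfield form with a resolution (1), and let $M=(P_0\oplus P_0^*)^{\oplus k}$.*

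*(a) The form $(B,\phi)$ is isomorphic to the covering of a nonsingular $(-\eta)$-symmetric Seifert form $(P,\lambda)$, with $P$ a direct summand of the $A$-module $M$.*

*(b) There are two such Seifert forms $(P,\lambda)$ and $(P',\lambda')$ with $P\oplus P'^*\cong M$ as $A$-modules.*

This is the main theorem of [R2] (Theorem 3.10), with one necessary correction. There, (b) is asserted with $P'=P$. Section 4 shows that this fails already for $A=\mathbb Z$, and determines exactly when it holds over $\mathbb Z$.

### Previous work

For $A=\mathbb Z$ the realization theorem is due to Kearton [K], Levine [L], Trotter [T] and Farber [F]; see [R2, Remark 4.4]. For arbitrary $A$, I know of two proofs, both by Ranicki.

The first [R1, Proposition 32.10] uses algebraic transversality for quadratic Poincaré complexes.

The second [R2] is algorithmic. It begins by lifting $\phi$ to a possibly singular Seifert form on a module $Q$. To remove the singularity, it forms a one-dimensional quadratic Poincaré complex and turns a chain homotopy near-projection into a chain homotopy projection. It then splits the complex using the instant finiteness obstruction, symmetrizes the homotopies, and glues two null-cobordisms. The result is a block form on a summand of $Q\oplus Q^*$.

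Among later papers, Orson [O, §4] quotes the theorem from [R2]. Sheiham [S] extends the description of covering as a localization to boundary links, and obtains an isomorphism of Witt groups for semisimple Artinian $A$.

### What is new

Lemma 1 below replaces the whole desingularization argument, that is, Chapter 2 of [R2] and the main part of the proof of its Theorem 3.10. Like Ranicki, we work in $Q\oplus Q^*$. But we write down a form there directly. Its four entries are the lifted form, its lifted inverse, $s^n$ and $\bar s^n$, and one matrix identity shows that it is nonsingular modulo its radical. No Poincaré complexes, chain homotopies, near-projections or finiteness obstructions occur.

The preliminary lifting follows known lines: the substitution $s=(1-z)^{-1}$ and the description of covering as localization are in [F], [R2, Theorem 1.8] and [S]. We prove what we need of this in Lemma 2, so the proof uses no result from the references.

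## 2. Making a Seifert form nonsingular

**Lemma 1.** *Let $f:Q\to Q^*$ and $g:Q^*\to Q$ be morphisms of Seifert modules with*
$$f=\varepsilon f^*,\qquad g^*=\varepsilon g,\qquad gf=t^n,\qquad fg=t^n. \tag{2}$$
*Then there are a nonsingular $\varepsilon$-symmetric Seifert form $\lambda$ on a direct summand $P$ of $H=Q\oplus Q^*$, and a morphism $j:Q\to P$, such that $j^*\lambda j=f$ and $t^n$ annihilates $\ker j$ and $\operatorname{coker}j$.*

*Proof.* Define
$$G=\begin{pmatrix} f&\bar s^{\,n}\\ \varepsilon s^n&\varepsilon g\end{pmatrix}:\ H=Q\oplus Q^*\longrightarrow H^*=Q^*\oplus Q .$$
By (2), $G=\varepsilon G^*$. Expanding $(s+\bar s)^{2n}=1$ gives $a,b\in\mathbb Z[s]$ with $as^n+b\bar s^{\,n}=1$. Put
$$K=\begin{pmatrix}0&\bar\varepsilon a\\ b&0\end{pmatrix}:H^*\to H,
\qquad\text{so that}\qquad
KG=\begin{pmatrix}as^n&ag\\ bf&b\bar s^{\,n}\end{pmatrix}.$$
Polynomials in $s$ commute with $f$ and $g$, and both $fg$ and $gf$ equal $s^n\bar s^{\,n}$. Multiplying out gives
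$$GKG=(as^n+b\bar s^{\,n})\,G=G .$$
Hence $KG$ is an $A[s]$-linear idempotent with kernel $\ker G$. So
$$H=P\oplus\ker G,\qquad P=\operatorname{im}KG .$$
Write $KG=ip$, where $i:P\to H$ is the inclusion and $p:H\to P$ is the projection.

Let $\lambda=i^*Gi$, an $\varepsilon$-symmetric Seifert form on $P$. By symmetry, the pairing $G$ vanishes when either argument lies in $\ker G$, so $G=p^*\lambda p$. Therefore
$$(pKp^*)\lambda=pKGi=1_P .$$
Dualizing, $\lambda^*$ has a right inverse, and hence so does $\lambda=\varepsilon\lambda^*$. Thus $\lambda$ is bijective.

Let $j(x)=p(x,0)$. Then $j^*\lambda j$ is the upper left entry $f$ of $G$. In particular $\ker j\subseteq\ker f$, which is annihilated by $gf=t^n$. For $y\in Q^*$ we have $G(gy,-s^ny)=0$, so $s^np(0,y)=j(gy)$. Hence $s^n$, and so also $t^n$, annihilates $\operatorname{coker}j$. ∎

*Motivation (not used in the proof).* In the classical setting over $\mathbb Z$, one regards $Q$ as a lattice with dual lattice $Q^\#\supseteq Q\supseteq t^nQ^\#$. Then $G$ is the Gram matrix of the natural generators of $Q+\bar s^{\,n}Q^\#$. This lattice agrees with $Q$ when $s$ is inverted and with $Q^\#$ when $\bar s$ is inverted. Duality exchanges these two descriptions, so the lattice is self-dual. The Gram matrix makes sense over any ring, even when $f$ is not injective.

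## 3. Proof of part (a)

Setting $s=(1-z)^{-1}$, equivalently $z=(s-1)/s$, identifies the rings with involution
$$\Omega:=\Lambda[(1-z)^{-1}]=A[s][t^{-1}].$$
Blanchfield modules are $\Omega$-modules, and $\Lambda$-linear maps between them are $\Omega$-linear.

**Lemma 2.** *Let $P,P'$ be Seifert modules.*

1. *There is a natural identification $B(P)=P[t^{-1}]$.*
2. *$\operatorname{Hom}_\Lambda(B(P),B(P'))=\operatorname{Hom}_{A[s]}(P,P')[t^{-1}]$.*
3. *For morphisms $j:P\to P'$ and $f:P\to P^*$, we have $B(j)^\wedge=B(j^*)$ and $(\phi_f)^\wedge=-\phi_{f^*}$.*
4. *A Blanchfield module $B$ with resolution (1) is isomorphic to $B(Q)$ for a Seifert module $Q$ with $Q\cong P_0^{\oplus k}$ over $A$.*

*Proof.* 1. On $B(P)$ we have $(1-z)e=1$, so $1-z$ is already invertible there. Hence $B(P)$ is the cokernel of $d_P=(1-z)(s-e)$ on $\Omega\otimes_AP$. Since $P=\operatorname{coker}(s-e:P[s]\to P[s])$, this cokernel is $P[t^{-1}]$.

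2. For any $A[s]$-module $X$, the group $\operatorname{Hom}_{A[s]}(P,X)$ is the kernel of $h\mapsto sh-he$ on $\operatorname{Hom}_A(P,X)$. Inverting $t$ commutes with kernels. It also commutes with $\operatorname{Hom}_A(P,-)$, because $P$ is f.g. projective. So
$$\operatorname{Hom}_{A[s]}(P,P')[t^{-1}]=\operatorname{Hom}_{A[s]}(P,P'[t^{-1}])=\operatorname{Hom}_\Omega(P[t^{-1}],P'[t^{-1}]).$$

3. The first formula follows from $jd_P=d_{P'}j$. For the second, $fd_P=d_{P^*}f=d_P^*(zf)$. So $B(f)$, regarded as a map $\operatorname{coker}d_P\to\operatorname{coker}d_P^*$, has dual induced by $(zf)^*=z^{-1}f^*$. Hence $(\phi_f)^\wedge=(1-z)z^{-1}B(f^*)=-\phi_{f^*}$.

4. Apply the snake lemma to multiplication by $1-z$ on (1). It shows that $d(1)=\sum d_i:P_1\to P_0$ is bijective. Therefore
$$\Delta=s^k\,d\,d(1)^{-1}=\sum_{i=0}^k d_i\,d(1)^{-1}s^{k-i}(s-1)^i$$
is a monic polynomial of degree $k$ in $\operatorname{End}_A(P_0)[s]$. Let $Q=\operatorname{coker}(\Delta:P_0[s]\to P_0[s])$. Division with remainder gives $Q\cong P_0^{\oplus k}$ over $A$. Over $\Omega$, the maps $\Delta$ and $d$ have the same image, so $Q[t^{-1}]=\Omega\otimes_\Lambda B=B$. ∎

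*Proof of Theorem (a).* By Lemma 2(4) we may assume that $B=B(Q)$, where $Q\oplus Q^*\cong M$ over $A$. Consider the isomorphism
$$\psi=(1-z^{-1})^{-1}\phi:B(Q)\to B(Q^*).$$
By Lemma 2(2) there are $m\ge0$ and morphisms $f:Q\to Q^*$ and $g:Q^*\to Q$ with
$$B(f)=t^m\psi,\qquad B(g)=t^m\psi^{-1}. \tag{3}$$

Put $n=2m$. The four equations (2) hold after applying $B$:

- The last two follow at once from (3).
- The form $\phi_f=t^m\phi$ is $\eta$-symmetric. So Lemma 2(3) gives $\phi_f=\varepsilon\phi_{f^*}$, that is, $B(f)=\varepsilon B(f^*)$.
- We have $B(g^*)B(f^*)=B(fg)^\wedge=t^n=\varepsilon B(g)B(f^*)$. Since $B(f^*)$ is invertible, $B(g^*)=\varepsilon B(g)$.

By Lemma 2(2), the difference between the two sides of each equation in (2) is annihilated by a power of $t$. Replacing $(f,g,m)$ by $(tf,tg,m+1)$ preserves (3) and multiplies each difference by $t$ or $t^2$. After finitely many such replacements, (2) holds exactly.

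Now take $(P,\lambda)$ and $j$ from Lemma 1. Localization is exact, so $B(j):B(Q)\to B(P)$ is an isomorphism. The isomorphism $\beta=s^{-m}B(j)$ satisfies
$$\beta^\wedge\phi_\lambda\,\beta=\bar s^{\,-m}s^{-m}\,\phi_{j^*\lambda j}=t^{-m}\phi_f=\phi .$$
So $\beta$ is an isometry from $(B,\phi)$ to the covering of $(P,\lambda)$. ∎

The proof is an explicit procedure. Form $Q$ from $\Delta$, clear the denominators of $\psi$ and $\psi^{-1}$, and restrict $G$ to the image of the idempotent $KG$.

## 4. The complementary summand

*Proof of Theorem (b).* The proof of Lemma 1 is unchanged if $s$ and $\bar s$ are interchanged. So
$$G'=\begin{pmatrix} f&s^n\\ \varepsilon\bar s^{\,n}&\varepsilon g\end{pmatrix}$$
gives a second nonsingular Seifert form $(P',\lambda')$, with $P'\cong H/\ker G'$. As in Section 3, its covering is isomorphic to $(B,\phi)$.

Since $H=P\oplus\ker G$ and $P'\cong P'^*$, it suffices to show that $H/\ker G'\cong\ker G$. Let
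$$T=\begin{pmatrix}\bar s^{\,n}&g\\ -f&-s^n\end{pmatrix}:H\to H .$$
Up to order and units, the rows of $T$ are those of $G'$, so $\ker T=\ker G'$. By (2), $GT=0$. Conversely, if $G(x,y)=0$, then $fx=-\bar s^{\,n}y$ and $gy=-s^nx$, and so
$$T(bx,-ay)=(as^n+b\bar s^{\,n})(x,y)=(x,y).$$
Thus $\operatorname{im}T=\ker G$, and $T$ induces the required isomorphism. ∎

Theorem 3.10 of [R2] asserts that, for the given resolution (1), one can arrange $P\oplus P^*\cong M$. If the resolution may be chosen freely, this follows from (a) over every ring: use the resolution $d_P$, which has $k=1$ and $P_0=P$. For a given resolution there is an obstruction.

**Proposition.** *Let $A=\mathbb Z$. The form $(B,\phi)$ is the covering of a nonsingular Seifert form with $P\oplus P^*\cong M$ if and only if $r=k\operatorname{rank}P_0$ is even. Every $(B,\phi)$ has a resolution with $r$ odd.*

*Proof.* The condition $P\oplus P^*\cong M$ says that $\operatorname{rank}P=r$. A nonsingular Seifert form over $\mathbb Z$ has even rank, because $\theta\pm\theta^*$ reduces modulo $2$ to a nonsingular alternating form. So $r$ must be even.

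Conversely, suppose that $r$ is even. By (b), one of $P,P'$ has rank at most $r$. Raise its rank to $r$ by adding copies of the nonsingular form $\theta=\left(\begin{smallmatrix}0&1\\0&0\end{smallmatrix}\right)$. This form has $e=\operatorname{diag}(0,1)$ and $1-e+ze=\operatorname{diag}(1,z)$, so its covering is zero.

Finally, write $B\cong B(P)$ as in (a). The direct sum of $d_P$ and the $1\times1$ matrix $(z)$ is a resolution of $B$ with $k=1$ and $r=\operatorname{rank}P+1$, which is odd. ∎

For example, the Blanchfield form of the trefoil has a resolution with $k=1$ and $P_0=\mathbb Z^3$. The printed clause would require a nonsingular integral Seifert form of rank $3$, and none exists.
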